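\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cn}{\mathrm{c}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Crossing Numbers of Random Billiard Table Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Even-Zohar and Krishnan showed that a random knot on a billiard table of width three has crossing number linear in the size of its diagram. We prove linear growth for all tables with coprime sides $a,b\geq3$, with one constant for all of them and no restriction on the aspect ratio. The proof shows that the determinant of the knot is exponential in the area of the table. For width three we also refine their law of large numbers to a local limit theorem.
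\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simple way to produce a random knot is to fix a plane curve and toss a coin at each double point. One would like to know how many of the resulting crossings are really needed. We study this question for billiard trajectories.

Let $a$ and $b$ be coprime. A ball that leaves the corner of the table $[0,b]\times[0,a]$ at slope one crosses its own path
$$ n \;=\; \tfrac12(a-1)(b-1) $$
times before reaching another corner. Join the two ends outside the table, and choose the upper strand at each crossing independently and uniformly. We write $K_{a,b}$ for the resulting knot and $\cn(K_{a,b})$ for its crossing number. This model is due to Cohen and Krishnan~\cite{CK}. By a theorem of Koseleff and Pecker~\cite{KP} every knot arises on some table. Unbounded width is necessary for that, since the width bounds the bridge number.

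For $a=3$, where only two-bridge knots and the unknot occur, Cohen, Even-Zohar and Krishnan~\cite{CEZK} found the distribution of the crossing number. They deduced that $\cn(K_{3,b})/n\to(\sqrt5-1)/4$ in probability. Their argument rests on the classification of two-bridge knots and on their alternating diagrams. Width three has since been used to study the genus and the signature of two-bridge knots of a given crossing number~\cite{CL,BCD}. For wider diagrams of a similar shape, Ville~\cite{Ville} computes the expected Casson invariant. Other models are surveyed in~\cite{EZ}.

Uniformly random knot diagrams contain linearly many trefoil summands, by Chapman's pattern theorem~\cite{Chapman}, and so have exponentially large determinants; see also~\cite{OS}. This mechanism is absent here, because in a disc away from the walls the strands are straight. We know of no earlier linear lower bound on the crossing number for tables of growing width. Our main result gives one for every table.

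\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \textit{There is an absolute constant $\delta>0$ such that
$$ P\left[\,\delta n \leq \cn(K_{a,b}) \leq n\,\right] \;\to\; 1 \qquad \text{as } n\to\infty, $$
uniformly over all coprime $a,b\geq3$. For each fixed $a$, the convergence is exponentially fast in $n$.}
\medskip

The range cannot be enlarged: for $a=2$ the knot is a $(2,k)$ torus knot with $k$ a sum of $n$ random signs, and its crossing number has order $\sqrt n$. The theorem also shows that the probability of any given knot tends to zero, exponentially so in each fixed width. For $a=3$ this was proved, with the exact rate, in~\cite{CEZK}.

We obtain the lower bound from the determinant $\det K=|\Delta_K(-1)|$.

\medskip
\noindent\textbf{Theorem \ref{thm:det}.} \textit{There is an absolute constant $\delta>0$ such that $P[\det K_{a,b}\geq e^{\delta n}]\to1$ as $n\to\infty$, uniformly over all coprime $a,b\geq3$. For each fixed $a$, the convergence is exponentially fast in $n$.}
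\medskip

In a fixed width, exponential growth follows from the theory of random matrix products, in the spirit of~\cite{NGV,Rivin}. The new points are that the rate per crossing is bounded below independently of the width, and that the table may be nearly square.

Finally, we sharpen the law of large numbers of~\cite{CEZK} in its original setting.

\medskip
\noindent\textbf{Theorem \ref{thm:llt}.} \textit{Let $\mu=\frac{\sqrt5-1}{4}$ and $\sigma^2=\frac{15+7\sqrt5}{40}$. Uniformly in the integer $c$,
$$ P\left[\cn(K_{3,n+1})=c\right] \;=\; \frac{1}{\sqrt{2\pi\sigma^2 n}}\left(e^{-(c-\mu n)^2/2\sigma^2n}+o(1)\right). $$}

Our constant $\delta$ is very small and we do not optimize it. We do not prove that $\cn(K_{a,b})/n$ converges for wider tables, and we obtain no rate for the probability in Theorem~\ref{thm:main} when both sides grow.

\medskip
\noindent\textit{Notation.} Logarithms are natural and $i=\sqrt{-1}$. The letter $C$ and the symbol $O(\cdot)$ denote absolute constants, which may change from line to line. By symmetry we assume $a<b$.

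\medskip
\noindent\textbf{Outline.} Section~\ref{sec:setup} describes the determinant and the plan of the proof. Sections~\ref{sec:growth} and~\ref{sec:restore} contain the two main estimates. We apply them to the determinant in Section~\ref{sec:det}, and treat the crossing number in Section~\ref{sec:crossing}.

\section{Billiard table diagrams and their determinants}\label{sec:setup}

The crossings are the lattice points $(x,y)$ in the interior of the table with $x+y$ even. The $n$ interior lattice points with $x+y$ odd are called \emph{faces}. They are the centers of all the regions of the diagram except the two that border the closing arc. Let $\varphi$ be a complex function on the faces, extended by zero to the walls. For a crossing $e=(x,y)$ put
$$ \alpha_e=\varphi(x,y+1)-\varphi(x,y-1),\qquad \beta_e=\varphi(x+1,y)-\varphi(x-1,y). $$

\begin{definition}
Given complex weights $z=(z_e)$, the \emph{equation at $e$} is $\beta_e=z_e\alpha_e$. Let $D(z)$ be the determinant of the linear map $\varphi\mapsto(\beta_e-z_e\alpha_e)_e$. Let $\eps_e=\pm1$ be the independent random signs that specify the crossings. For a set $R$ of crossings, $D_R$ is the value of $D$ when $z_e=i$ for $e\in R$ and $z_e=\eps_e$ otherwise.
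\end{definition}

\begin{lemma}\label{lem:alex}
$|D_\emptyset|=\det K_{a,b}\leq 2^{\cn(K_{a,b})}$.
\end{lemma}

\begin{proof}
Up to signs of rows and columns, the matrix of $D_\emptyset$ is Alexander's matrix of crossings and regions at $t=-1$, with the columns of two adjacent regions deleted~\cite{Alexander}. This gives the equality. In a minimal diagram each crossing meets four distinct regions, so the rows of the corresponding matrix have length at most $2$. Hadamard's inequality gives the bound.
\end{proof}

We use two identities. The first holds at every face $(x,y)$, with terms on the walls read as zero:
\begin{equation}\label{eq:face}
\alpha_{(x+1,y)}-\alpha_{(x-1,y)}=\beta_{(x,y+1)}-\beta_{(x,y-1)}.
\end{equation}
For the second, given two functions $\varphi,\varphi'$ and a set $S$ of crossings, define
$$ \Omega_S(\varphi,\varphi')=\sum_{e\in S}(\alpha_e\beta'_e-\beta_e\alpha'_e). $$
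The term of $e$ is the sum of $\varphi(p)\varphi'(q)-\varphi(q)\varphi'(p)$ over the four clockwise pairs $(p,q)$ of consecutive neighbors of $e$. A pair that belongs to two crossings of $S$ appears in both orders and cancels. Thus $\Omega_S$ is a sum along the boundary of $S$, and in particular
\begin{equation}\label{eq:green}
\sum_{\text{all }e}(\alpha_e\beta'_e-\beta_e\alpha'_e)=0.
\end{equation}
Note that the term of $e$ vanishes whenever $\varphi$ and $\varphi'$ satisfy the same equation at $e$.

\subsection*{Main proof idea}

Let $R$ be a thin strip at the right end of the table. The weights $i$ in $R$ turn $|D_R|$ into the volume of a frame that has been carried along the table by random shears. In Section~\ref{sec:growth} we construct inner products for which the logarithm of this volume gains a fixed amount per crossing on average, whatever the width. Hence $|D_R|$ is exponential in $n$.

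It remains to restore the true crossings in $R$. This needs care, since a single crossing change can untie a knot of huge determinant. In Section~\ref{sec:restore} we show that restoring a crossing costs only a constant factor if the other crossings around one of its faces still have weight $i$. When no such face is available we restore a diagonal segment at once. By~\eqref{eq:green}, the sign patterns that cause a large loss lie in an isotropic subspace, so they are exponentially rare. These steps shrink $R$ to a square of bounded size. There we find pairs of parallel strands that act like new rows and columns of a random symmetric matrix, and we follow the corank argument of Costello, Tao and Vu~\cite{CTV}.

\section{Growth along the table}\label{sec:growth}

\begin{proposition}\label{prop:growth}
There is an absolute constant $\gamma>0$ with the following property. Let $2\leq x_1\leq b-2$, let $R$ be the set of crossings with $x>x_1$, and let $n'=n-|R|$. Then
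$$ P\left[\,\log|D_R|<\gamma n'-Ca\,\right]\leq e^{-\gamma n'}. $$
\end{proposition}

\subsection{Transfer matrices}

Order the crossings outside $R$ by $x+y$, breaking ties by $x$, and follow them by those of $R$, column by column. Then $(x,y)$ always precedes $(x+1,y\pm1)$. We call $y$ the \emph{level} of the crossing.

Let $N=\lfloor(a-1)/2\rfloor$. Prescribe $\varphi$ on the $N$ faces with $x=1$ and solve the equations in order. If $\varphi_j$ is the latest value at height $j$, with $\varphi_0=\varphi_a=0$, then a crossing of level $j$ and weight $z$ adds $z(\varphi_{j+1}-\varphi_{j-1})$ to $\varphi_j$. We use the coordinates $\psi=(V,W)$, where
$$ V_k=\varphi_{2k},\qquad W_k=\varphi_{2k+1}-\varphi_{2k-1}\qquad(1\leq k\leq N), $$
and the symplectic form $\omega(\psi,\psi')=V\cdot W'-W\cdot V'$. In these coordinates the crossing acts by the symplectic map
$$ T_j^z\psi=\psi+z\,\omega(\tau_j,\psi)\,\tau_j,\qquad \tau_{2k}=(\be_k,0),\quad \tau_{2k-1}=(0,h_k). $$
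Here $\be_1,\dots,\be_N$ is the standard basis, $\be_0=\be_{N+1}=0$, and $h_k=\be_{k-1}-\be_k$. The value $\omega(\tau_j,\tau_k)$ is $\pm1$ if $|j-k|=1$ and is zero otherwise.

Apply these maps to the columns of the \emph{frame} $F=(V,W)$, a pair of $N\times N$ matrices that starts as $(\Id,0)$. The equations with $x\leq b-2$ are unitriangular in the faces with $x\geq2$. Those in the last column say that the values at $x=b$ vanish. Hence, for the final frame,
\begin{equation}\label{eq:final}
|D(z)|=|\det V|\ \text{ if $b$ is odd},\qquad |D(z)|=|\det W|\ \text{ if $b$ is even}.
\end{equation}
In the second case $a$ is odd, so $W$ is a unimodular transform of $(\varphi_1,\varphi_3,\dots,\varphi_{a-2})$.

\subsection{Adapted inner products}

A real positive definite $N\times N$ matrix $Y$ defines a norm on $\R^{2N}$ by $|\psi|_Y^2=V^TYV+W^TY^{-1}W$. The isometry $J(V,W)=(-Y^{-1}W,YV)$ satisfies $\omega(\psi,\psi')=\langle J\psi,\psi'\rangle_Y$. It therefore takes each Lagrangian subspace to its orthogonal complement. For a frame $F$ define
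$$ \nu_Y(F)=\frac{|\det(YV+iW)|}{\sqrt{\det Y}}=|\det(V+iY^{-1}W)|\,\sqrt{\det Y}. $$
Until we reach $R$, the frame is real and spans a Lagrangian subspace, so $V^TW$ is symmetric. Then $\nu_Y(F)^2=\det(V^TYV+W^TY^{-1}W)$, and $\nu_Y(F)$ is the volume of $F$ in the norm $|\cdot|_Y$.

We attach a deterministic matrix $Y$ to every moment before the last column, working backwards. Just before that column take $Y=\Id$ if $b$ is odd, and $Y=\sum_{k=1}^Nh_kh_k^T$ if $b$ is even. In both cases $\det Y=1$, and~\eqref{eq:final} gives $|D_R|=\nu_Y(F)$ at this moment.

Suppose that $Y$ is attached to the moment after a crossing of level $j$. Put $r=|\tau_j|_Y^2$ and
$$ \rho=\begin{cases}1+r&\text{for a crossing in }R,\\ \sqrt{1+r^2}&\text{otherwise},\end{cases}\qquad \kappa=\frac{\rho-1}{r}\leq1. $$
The matrix $Y'$ attached to the moment before the crossing is given by $Y'=Y+\kappa h_kh_k^T$ if $j=2k-1$, and by $Y'^{-1}=Y^{-1}+\kappa\be_k\be_k^T$ if $j=2k$. For a crossing in $R$ we have $\kappa=1$, and the two formulas for $\nu$ give $\nu_Y(T_j^iF)=\sqrt\rho\,\nu_{Y'}(F)$. Consequently
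\begin{equation}\label{eq:entry}
|D_R|\geq\nu_Y(F)\quad\text{at the moment when we enter }R.
\end{equation}

To describe $Y'$ geometrically, let $\hat\tau=\tau_j/\sqrt r$, and let $\psi_1,\psi_2$ be the components of $\psi$ along the $Y$-orthonormal vectors $\hat\tau,J\hat\tau$. Then $T_j^z$ adds $zr\psi_2$ to $\psi_1$, and the formula for the inverse of a rank one update gives
\begin{equation}\label{eq:squeeze}
|\psi|_{Y'}^2=|\psi|_Y^2+(\rho^{-1}-1)\psi_1^2+(\rho-1)\psi_2^2.
\end{equation}
Outside $R$ this form is the geometric mean of the two forms $|T_j^{\pm1}\psi|_Y^2$. The choice is suggested by the convexity of Busemann functions on the Siegel half-space.

\begin{lemma}\label{lem:bounds}
At every moment and for every level $j$, we have $\frac14\leq|\tau_j|_Y^2\leq4$.
\end{lemma}

\begin{proof}
Just before the last column these numbers are at most $2$. By~\eqref{eq:squeeze}, a backward step at level $j$ replaces $|\tau_j|^2$ by $r/\rho\leq1$, adds $\kappa\leq1$ to $|\tau_{j\pm1}|^2$, and increases none of the others. Steps at adjacent levels alternate, which gives the upper bound. Since $a\geq3$, each level $j$ has an adjacent level $k$, and $1=|\omega(\tau_j,\tau_k)|\leq|\tau_j|_Y|\tau_k|_Y$ gives the lower bound.
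\end{proof}

\begin{lemma}\label{lem:drift}
At a crossing outside $R$, the increment of $\log\nu_Y(F)$ is at most $\log3$ in absolute value, and its expectation given the past is nonnegative. For two consecutive crossings outside $R$ at adjacent levels, the expected total increment given the past is at least an absolute constant $\gamma_0>0$.
\end{lemma}

\begin{proof}
Keep the notation above, and put $\lambda=\rho+r<9$, so that $\lambda^{-1}=\rho-r$. The vectors
$$ p=\tfrac1{\sqrt2}\left(\rho^{1/2}\hat\tau+\rho^{-1/2}J\hat\tau\right),\qquad q=\tfrac1{\sqrt2}\left(-\rho^{1/2}\hat\tau+\rho^{-1/2}J\hat\tau\right) $$
are $Y'$-orthonormal, and $q=J'p$ for the isometry $J'$ of $Y'$. By~\eqref{eq:squeeze}, relative to $|\psi|_{Y'}^2$ the form $|T_j^\eps\psi|_Y^2$ has eigenvalue $\lambda^\eps$ on $p$, eigenvalue $\lambda^{-\eps}$ on $q$, and eigenvalue $1$ on their orthogonal complement. So the ratio $G_\eps=\nu_Y(T_j^\eps F)^2/\nu_{Y'}(F)^2$ lies in $[\lambda^{-1},\lambda]$. The increment is $\frac12\log G_\eps$, which proves the first claim.

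From now on all lengths refer to $Y'$. Let $L$ be the span of $F$ just before the crossing. Since $J'L=L^\perp$, the projections of $p,q$ to $L$ have Gram matrix $\left(\begin{smallmatrix}t&g\\g&1-t\end{smallmatrix}\right)$ for some $t$ and $g$. Hence
$$ G_\eps=\bigl(1+(\lambda^\eps-1)t\bigr)\bigl(1+(\lambda^{-\eps}-1)(1-t)\bigr)+2(\rho-1)g^2\;\geq\;\lambda^{-\eps}(1-t+\lambda^\eps t)^2. $$
The expected increment is therefore
\begin{equation}\label{eq:drift}
\tfrac14\log(G_{+1}G_{-1})\;\geq\;\tfrac12\log\bigl(1+2(\rho-1)t(1-t)\bigr)\;\geq\;\tfrac12\log\bigl(1+(\rho-1)d^2\bigr),
\end{equation}
where $d=\sqrt{\min(t,1-t)}$ is the distance from $L$ to the nearer of $p$ and $q$. This proves the second claim.

Now suppose that the preceding crossing has level $k=j\pm1$. Its two signs lead to two subspaces $L_+$ and $L_-$ with $L_+=T_k^2L_-$. Let $p_\pm\in\{p,q\}$ be the nearer vector to $L_\pm$, at distance $d_\pm$. Since $L_+$ is isotropic and $\|T_k^2\|\leq1+2|\tau_k|^2\leq9$,
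$$ |\omega(p_+,T_k^2p_-)|\leq9(d_++d_-). $$
On the other hand,
$$ \omega(p_+,T_k^2p_-)=\omega(p_+,p_-)+2\,\omega(\tau_k,p_-)\,\omega(p_+,\tau_k). $$
The first term is $0$ or $\pm1$. The vectors $\tau_k$ and $J\hat\tau$ lie in the same summand of $\R^N\oplus\R^N$, so $\omega(\tau_k,J\hat\tau)=0$, and the second term is $\pm\rho/r$. Thus $9(d_++d_-)\geq\rho/r-1$.

By Lemma~\ref{lem:bounds}, both $\rho/r-1$ and $\rho-1$ are at least $\sqrt{17}/4-1>0$. So for at least one sign of the preceding crossing, the right side of~\eqref{eq:drift} exceeds a positive absolute constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
The initial volume is $\sqrt{\det Y}$. The vectors $h_1,\dots,h_N$ form a unimodular basis, so Hadamard's inequality and Lemma~\ref{lem:bounds} give $\det Y^{-1}\leq4^N$. The initial volume is thus at least $2^{-N}$.

Consecutive crossings on a diagonal $x+y=\text{const}$ have adjacent levels, and at most two diagonals have exactly one crossing outside $R$. We can therefore split the first $n'$ crossings into singletons and at least $(n'-2)/3$ pairs as in Lemma~\ref{lem:drift}. Apply Azuma's inequality to these blocks. Except with probability $e^{-n'/C}$, the total increment is at least $\gamma_0n'/6-\gamma_0$. Now use~\eqref{eq:entry}.
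\end{proof}

\section{Restoring crossings}\label{sec:restore}

\subsection{Restoring single crossings and segments}

We first show that a large loss in the determinant produces an approximate solution that is small on $R$.

\begin{lemma}\label{lem:approx}
Suppose that $e\notin R$ and $|D_R|<\eta|D_{R\cup\{e\}}|$, where $\eta\leq\frac12$. Then some $\varphi$ satisfies all the equations of $D_R$ except possibly that at $e$, and
$$ \alpha_e=1,\qquad|\beta_e-\eps_e|\leq3\eta,\qquad\sum_{f\in R}|\alpha_f|^2=\sum_{f\in R}|\beta_f|^2\leq3\eta. $$
\end{lemma}

\begin{proof}
The cofactors of row $e$ form a function $\varphi$ that satisfies the other equations, with $D_R=\beta_e-\eps_e\alpha_e$ and $D_{R\cup\{e\}}=\beta_e-i\alpha_e$. Subtracting gives $\sqrt2|\alpha_e|\geq\frac12|D_{R\cup\{e\}}|>0$. After division by $\alpha_e$ we have $|\beta_e-\eps_e|\leq2\sqrt2\,\eta$. Finally, \eqref{eq:green} applied to $\overline\varphi$ and $\varphi$ gives $\sum_{f\in R}|\alpha_f|^2=-\operatorname{Im}\beta_e$.
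\end{proof}

\begin{lemma}\label{lem:single}
If $e\notin R$ is adjacent to a face whose other crossings all lie in $R$, then $|D_R|\geq\frac1{100}|D_{R\cup\{e\}}|$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:approx} and~\eqref{eq:face} give $1-3\eta\leq3\sqrt{3\eta}$ for $\eta=\frac1{100}$, which is false.
\end{proof}

We now rotate the picture. Fix an odd $x_0$, and give the point $(x_0+u-v,\,u+v)$ the new coordinates $(u,v)$. Faces become vertices of a square grid. The crossing at $(x_0+u-v,\,u+v-1)$ becomes the unit square $[u,v]$ with upper right corner $(u,v)$, and
$$ \alpha_{[u,v]}=\varphi(u,v)-\varphi(u-1,v-1),\qquad\beta_{[u,v]}=\varphi(u,v-1)-\varphi(u-1,v). $$
In the rest of this section, rows and columns refer to this grid.

\begin{definition}
A function is \emph{flat} on a set of vertices if its values there depend only on the parity of $u+v$. A \emph{segment} of length $w$ consists of $w$ consecutive squares in a row or a column. It has two long \emph{sides}, of $w+1$ vertices each. On $\R^{w+1}$ we use the form
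$$ \omega_w(s,s')=\sum_{j=1}^w(s_{j-1}s'_j-s_js'_{j-1}). $$
\end{definition}

Choose a side of a segment $S$. Number the squares $e_1,\dots,e_w$ in the increasing direction for a lower or left side, and in the decreasing direction otherwise. Let $\theta_0,\dots,\theta_w$ be the values of $\varphi$ along the side, in the same direction. Put $\chi=1$ for a row and $\chi=-1$ for a column. Then
\begin{equation}\label{eq:side}
\alpha_{e_j}+\chi\beta_{e_{j+1}}=\pm(\theta_{j+1}-\theta_{j-1})\qquad(1\leq j<w).
\end{equation}
Write $s(\varphi)=(-\chi\beta_{e_1},\alpha_{e_1},\dots,\alpha_{e_w})$, indexed from $0$. For functions that are flat on the side, \eqref{eq:side} gives $\beta_{e_j}=-\chi s_{j-1}$, and therefore
\begin{equation}\label{eq:segment}
\Omega_S(\varphi,\varphi')=\chi\,\omega_w\bigl(s(\varphi),s(\varphi')\bigr).
\end{equation}
If such a function also satisfies the equations on $S$ with signs $\eps$, then $s(\varphi)=\alpha_{e_1}s^\eps$. Here $s^\eps\in\{\pm1\}^{w+1}$ is defined by $s_1^\eps=1$ and $s_{j-1}^\eps=-\chi\eps_{e_j}s_j^\eps$.

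\begin{lemma}\label{lem:count}
Suppose that a subspace $A\subseteq\R^{w+1}$ has an $\omega_w$-isotropic subspace of codimension at most $k$. Then $P[s^\eps\in A]\leq2^{k-w/2}$.
\end{lemma}

\begin{proof}
The form $\omega_w$ has rank at least $w$, so $\dim A\leq w/2+1+k$. A vector of $A$ is determined by some $\dim A$ of its coordinates, so $A$ contains at most $2^{\dim A}$ sign vectors; this is Odlyzko's observation~\cite{Odlyzko}. Half of them have $s_1=1$, and the $2^w$ vectors $s^\eps$ are distinct.
\end{proof}

\begin{proposition}\label{prop:segment}
Let $S$ be a segment of $w$ crossings, disjoint from $R$, that shares a side with a segment contained in $R$. Then
$$ P\left[\,|D_R|<C^{-w}|D_{R\cup S}|\,\right]\leq2^{-w/2}. $$
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:single} at the faces along the shared side gives $|D_{R\cup\{e_1\}}|\geq100^{1-w}|D_{R\cup S}|$. Fix the signs outside $S$. Call a pattern $\eps$ on $S$ \emph{bad} if $|D_R|<\eta|D_{R\cup\{e_1\}}|$, where $\eta=1/(Cw^4)$. It suffices to bound the probability of a bad pattern.

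For each bad pattern take $\varphi$ from Lemma~\ref{lem:approx}. By~\eqref{eq:side} for the neighboring segment, $\theta_{j+1}-\theta_{j-1}=O(\sqrt\eta)$. By~\eqref{eq:side} for $S$ and induction on $j$,
$$ \alpha_{e_j}=s_j^\eps+O(w\sqrt\eta),\qquad\beta_{e_j}=-\chi s_{j-1}^\eps+O(w\sqrt\eta). $$
The functions $\varphi,\varphi'$ of two bad patterns $\eps,\eps'$ satisfy the same equations outside $S$, so $\Omega_S(\varphi,\varphi')=0$ by~\eqref{eq:green}. Hence the integer $\omega_w(s^\eps,s^{\eps'})$ is $O(w^2\sqrt\eta)$, and it vanishes if $C$ is large. The vectors of the bad patterns thus span an isotropic subspace, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Restoring the last square}

Proposition~\ref{prop:segment} is weak for short segments, so we restore the square $Q=\{[u,v]:1\leq u,v\leq M\}$ in one step.

\begin{proposition}\label{prop:square}
There are numbers $\kappa_M>0$ and $\eta_M$, depending only on $M$, with $\eta_M\to0$ as $M\to\infty$, such that whenever all squares of $Q$ are crossings,
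$$ P\left[\,|D_\emptyset|<\kappa_M|D_Q|\,\right]\leq\eta_M. $$
\end{proposition}

Recall that $\Omega_Q$ depends only on the values at the $4M$ boundary vertices of $Q$. A \emph{boundary condition} is a $(2M+1)$-dimensional space $\Lambda$ of real functions on these vertices that contains the flat functions and on which $\Omega_Q$ vanishes. Let $X_\Lambda$ be the space of real functions on the vertices of $Q$ with boundary values in $\Lambda$, modulo flat functions. Its dimension is $(2M+1)+(M-1)^2-2=M^2$.

\begin{lemma}\label{lem:nonsingular}
Let $\eta_M$ be the maximum, over all boundary conditions $\Lambda$, of the probability that a nonzero element of $X_\Lambda$ satisfies $\beta_e=\eps_e\alpha_e$ for all $e\in Q$. Then $\eta_M\to0$.
\end{lemma}

We use the Littlewood--Offord inequality of Erd\H{o}s~\cite{Erdos}: a linear form in independent uniform signs with at least $\Delta$ nonzero coefficients takes any given value with probability $O(\Delta^{-1/2})$. Step~3 below is a unique continuation statement; compare~\cite{DS,Support} for Schr\"odinger operators with Bernoulli potentials. Step~4 follows~\cite{CTV}.

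\begin{proof}
Fix a large integer $m$ and put $w=m^6$. We show that $\limsup_{M\to\infty}\eta_M=O(m^{-1/4})$. All estimates are uniform in $\Lambda$.

\smallskip
\emph{Step 1: Bands.} Call rows $\lfloor M/2\rfloor$ and $\lfloor M/2\rfloor+1$ of $Q$ the \emph{middle rows}. Let $U^+$ and $U^-$ be the parts of $Q$ above and below them, and let $U=U^+\cup U^-$. A column is \emph{matched} if its two middle squares have equal signs. A \emph{band} consists of the middle squares of $w$ consecutive matched columns that have an unmatched column on each side. With probability tending to one there are at least $m$ bands. Condition on the set of matched columns, and from now on consider only the first $m$ bands. The signs in $U$ and the common signs in the bands remain independent and uniform.

In a given band, let $g_u,f_u,h_u$, for $0\leq u\leq w$, be the values of $\varphi$ on the bottom, middle and top lines. Encode the signs $\eps_1,\dots,\eps_w$ of the band by $s\in\{\pm1\}^{w+1}$, with $s_{u-1}=-\eps_us_u$. We choose $s_0$ by a further coin toss, so that $s$ is uniform. The equations of the band are
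\begin{equation}\label{eq:band}
s_{u-1}f_{u-1}-s_uf_u\;=\;s_{u-1}g_u-s_ug_{u-1}\;=\;s_{u-1}h_u-s_uh_{u-1}\qquad(1\leq u\leq w).
\end{equation}
Define $d,\xi\in\R^{w+1}$ by $d=h-g$ and
$$ \xi\cdot t=\omega_w\left(t,\tfrac12(g+h)\right)-t_0f_0+t_wf_w\qquad(t\in\R^{w+1}). $$
These vectors do not involve $f_1,\dots,f_{w-1}$. Summing along the boundary of the band gives, for any two functions,
\begin{equation}\label{eq:bandform}
\Omega_{\mathrm{band}}(\varphi,\varphi')=d\cdot\xi'-\xi\cdot d'.
\end{equation}
Say that $\varphi$ \emph{fits} the band if $d\in\R s$ and $\xi\cdot s=0$, and that it \emph{cuts} the band if $d=0$. Each property is given by $w+1$ linear conditions, and~\eqref{eq:bandform} vanishes when both functions have the same one of these properties. A solution of~\eqref{eq:band} fits the band: the second equality gives $d\in\R s$, and summing over $u$ gives $\xi\cdot s=0$.

\smallskip
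\emph{Step 2: Intermediate systems.} Delete the vertices of $f_1,\dots,f_{w-1}$ from each band. Let $Z$ be the space of functions on the remaining vertices, modulo flat ones, that have boundary values in $\Lambda$ and satisfy the equations at the middle squares outside the bands. For $0\leq l\leq m$, let $N_l$ be the dimension of the space of $\varphi\in Z$ that satisfy the equations on $U$, fit the first $l$ bands, and cut the others. By~\eqref{eq:band}, a solution on $Q$ that vanishes on the remaining vertices vanishes everywhere. So it suffices to show that $N_m=0$ with the required probability.

Fix $1\leq l\leq m$, and let $d,\xi,s$ refer to band $l$. Let $Z_l\subseteq Z$ consist of the functions that fit the earlier bands and cut the later ones. Let $X_l\subseteq Z_l$ consist of those that also satisfy the equations on $U$. Neither space depends on $s$, and $Z_l$ does not depend on the signs in $U$. Counting conditions,
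\begin{equation}\label{eq:dim}
\dim X_l\geq M^2-m(w-1)-(M^2-2mw)-(m-1)(w+1)=w+1.
\end{equation}
Since $\Omega_Q$ vanishes on $\Lambda$,
\begin{equation}\label{eq:sym}
\Omega_U(\varphi,\varphi')=\xi\cdot d'-d\cdot\xi'\ \text{ on }Z_l,\qquad\text{and so}\qquad \xi\cdot d'=d\cdot\xi'\ \text{ on }X_l.
\end{equation}

\smallskip
\emph{Step 3: Unique continuation.} A \emph{window} is a set of $m+1$ consecutive indices in $\{0,\dots,w\}$. We claim that, except with probability $O\bigl(w^2(m2^{-m/2}+M2^{-M/6})\bigr)$, the following holds for every index $j$ and every window $I$ not containing $j$.
\begin{itemize}
\item[$(*)$] If $\varphi\in X_l$ has $d_u=0$ for all $u\neq j$, and $\xi_u=0$ at the $m-1$ inner indices of $I$, then $\varphi=0$.
\end{itemize}

Fix $j$, $I$ and the signs in the middle rows. Let $Z'\subseteq Z_l$ be defined by $d_u=0$ for $u\neq j$. By~\eqref{eq:sym}, $\Omega_U$ vanishes on a subspace of $Z'$ of codimension at most one.

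Let $S\subseteq U$ be a segment of length $k$ with a chosen side, and condition on the signs outside $S$. Consider the functions in $Z'$ that satisfy the equations on $U\setminus S$ and are flat on that side. On these functions $\Omega_S=\Omega_U$. By~\eqref{eq:segment} and Lemma~\ref{lem:count}, the vector $s^\eps$ of $S$ is of the form $s(\varphi)$ for one of them with probability at most $2^{1-k/2}$. Outside this event, every solution on $U$ in $Z'$ that is flat on the side has $s(\varphi)=0$, and so is flat on all of $S$.

Start from the vertices of $I$ on the top line. Add $m$ rows of length $m$, then columns and rows alternately, and finally columns only, until $U^+$ is filled. After the first $m$ segments this uses at most two segments of each length $k\geq m$, and at most $M$ further segments of length at least $M/3$. Do the same in $U^-$. Except with probability $O(m2^{-m/2}+M2^{-M/6})$, every solution on $U$ in $Z'$ for which $g$ and $h$ are flat on $I$ is then flat on $U^+$ and flat on $U^-$.

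Now let $\varphi$ be as in $(*)$. On $I$ we have $g=h$, and $\xi_u=g_{u+1}-g_{u-1}$ at inner indices, so $g$ and $h$ are flat on $I$. Hence $\varphi$ is flat on $U^+$ and on $U^-$. The two flat functions agree because $g=h$ on $I$, and we may subtract them. The equations in a column outside the bands then read $f_{u-1}=-\eps f_u$ and $f_u=-\eps'f_{u-1}$, where $\eps,\eps'$ are its middle signs. Thus $|f_{u-1}|=|f_u|$, and both vanish if the column is unmatched. Every maximal interval of columns outside the bands contains an unmatched one, so $\varphi=0$. A union bound over $j$ and $I$ proves the claim.

\smallskip
\emph{Step 4: The dimension drops.} Property $(*)$ for $l=1$ gives $N_0\leq m-1$. We show that for each $l$, conditionally on any $X_l$ that satisfies $(*)$,
\begin{equation}\label{eq:drop}
P\left[N_l\neq\max(N_{l-1}-1,0)\right]=O(m^{-5/4}).
\end{equation}
Summing over $l$ then completes the proof.

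Note that $N_{l-1}$ and $N_l$ are the dimensions of the subspaces of $X_l$ that cut and fit band $l$, respectively. Put $\Delta=\lfloor(w+1)/(m+1)\rfloor-1$, which has order $m^5$. By $(*)$, if $0\neq\varphi\in X_l$ and $d$ vanishes off $j$, then $\xi$ has at least $\Delta$ nonzero coordinates other than the $j$th.

Suppose first that $N_{l-1}>0$, and choose $0\neq\varphi'\in X_l$ with $d'=0$. Then $\xi'\cdot s\neq0$ except with probability $O(\Delta^{-1/2})$. By~\eqref{eq:sym}, every $\varphi\in X_l$ has $d\cdot\xi'=0$, so $d\in\R s$ forces $d=0$. The condition $\xi\cdot s=0$ fails for $\varphi'$, so it lowers the dimension by exactly one.

Suppose next that $N_{l-1}=0$. By~\eqref{eq:dim}, the map $d$ is an isomorphism from $X_l$ to $\R^{w+1}$. By~\eqref{eq:sym}, $\xi=Hd$ for a symmetric matrix $H$, and each column of $H$ has at least $\Delta$ nonzero entries off the diagonal. We have $N_l=0$ unless the quadratic form $q(s)=s^THs$ vanishes.

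Take a maximum cut in the graph of the nonzero off-diagonal entries of $H$. Each index has at least $\Delta/2$ neighbors across the cut. Split $s=(y,z)$ accordingly, and let $z'$ be an independent copy of $z$. By the Cauchy--Schwarz inequality,
$$ P[q(s)=0]^2\leq P[q(y,z)-q(y,z')=0]. $$
The difference is affine in $y$, which has at least $\Delta/2$ coordinates. The coefficient of each coordinate vanishes with probability $O(\Delta^{-1/2})$. By Markov's inequality, at least half of the coefficients are nonzero except with probability $O(\Delta^{-1/2})$. One more application of the Littlewood--Offord inequality bounds the right side by $O(\Delta^{-1/2})$. This proves~\eqref{eq:drop}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
For a boundary condition $\Lambda$ and signs $\eps$ on $Q$, define
$$ \Phi(\Lambda,\eps)=\left|\frac{\det\,(\beta_e-\eps_e\alpha_e)_{e\in Q}}{\det\,(\beta_e-i\alpha_e)_{e\in Q}}\right|, $$
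with both determinants computed in the same basis of $X_\Lambda$. The denominator is nonzero. Indeed, if $\beta=i\alpha$ on $Q$ then $0=\Omega_Q(\overline\varphi,\varphi)=2i\sum_Q|\alpha_e|^2$, so $\varphi$ is flat. Thus $\Phi(\cdot,\eps)$ is continuous on the compact set of boundary conditions.

By the definition of $\eta_M$, each $\Lambda$ has a neighborhood on which a fraction at least $1-\eta_M$ of these functions are bounded away from zero. A finite subcover gives $\kappa_M>0$ with $P[\Phi(\Lambda,\eps)<\kappa_M]\leq\eta_M$ for all $\Lambda$.

Return to the table and fix the signs outside $Q$. We may assume $D_Q\neq0$. Then the space $X$ of real solutions of the equations outside $Q$ has dimension $M^2$, and no nonzero element of $X$ is flat on $Q$. Also, $X$ contains all functions supported on inner vertices of $Q$, and $\Omega_Q$ vanishes on $X$ by~\eqref{eq:green}. Therefore the boundary values of $X$, together with the flat functions, span a boundary condition $\Lambda$, and restriction identifies $X$ with $X_\Lambda$. Eliminating the equations outside $Q$ gives $|D_\emptyset/D_Q|=\Phi(\Lambda,\eps)$.
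\end{proof}

\section{The determinant of a random knot}\label{sec:det}

For bounded width we use the following classical result, which goes back to Le Page and to Guivarc'h and Raugi.

\smallskip\noindent\textbf{Large deviations for matrix coefficients.} (See~\cite[Chapter 14]{BQ}.) \textit{Let $g_1,g_2,\dots$ be independent invertible real matrices with a common finitely supported law, whose support generates a strongly irreducible and proximal semigroup. Let $\lambda_1$ be the top Lyapunov exponent. For every nonzero vector $v$, nonzero functional $f$ and $\eta>0$, the probability that $\bigl|\log|f(g_k\cdots g_1v)|-\lambda_1k\bigr|>\eta k$ decays exponentially in $k$.}

\begin{lemma}\label{lem:fixed}
For each $a\geq3$ there is $\gamma_a\geq\gamma$ such that, for every $\eta>0$, the probability that $|\log\det K_{a,b}-\gamma_an|>\eta n$ decays exponentially in $n$.
\end{lemma}

\begin{proof}
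Let $g_k$ be the product of the maps $T_j^{\pm1}$ of the crossings with $x=2k-1$ and $x=2k$. The Zariski closure of the semigroup generated by its possible values is a group. If two values $g,g'$ differ in the single sign at level $j$, then $g^{-1}g'$ or $g'g^{-1}$ equals $T_j^{\pm2}$. So the group contains $T_j^z$ for all real $z$.

Identify $\mathfrak{sp}(2N,\R)$ with the symmetric square of $\R^{2N}$. The Lie algebra of our group contains each $\tau_j^2$. For $j\leq k$, the bracket of $\tau_j\tau_k$ with $\tau_{k+1}^2$ is a nonzero multiple of $\tau_j\tau_{k+1}$, so it contains all products $\tau_j\tau_k$. As the $\tau_j$ span $\R^{2N}$, the group is $\mathrm{Sp}(2N,\R)$.

The initial frame defines a highest weight vector $v\in\bigwedge^N\R^{2N}$, which generates an irreducible and proximal representation of this connected group. A Zariski dense subsemigroup acts on it strongly irreducibly, and also proximally by~\cite{GM}. By~\eqref{eq:final}, $|D_\emptyset|=|f(g_{\lfloor b/2\rfloor}\cdots g_1v)|$, where $f$ is $\det V$ or $\det W$. For even $b$ we have appended a column $x=b$, which does not change $W$. Both functionals are nonzero on the representation. The estimate follows with $\gamma_a=\lambda_1/(a-1)$.

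To bound $\gamma_a$, let $R$ be the set of crossings with $x=b-1$. Since $D$ is affine in each weight, $|D_R|$ is at most the sum of $|D_\emptyset|$ over the boundedly many choices of signs in $R$. Hence $\log|D_R|\leq(\gamma_a+o(1))n$ in probability. Proposition~\ref{prop:growth} now gives $\gamma_a\geq\gamma$.
\end{proof}

\begin{theorem}\label{thm:det}
There is an absolute constant $\delta>0$ such that $P[\det K_{a,b}\geq e^{\delta n}]\to1$ as $n\to\infty$, uniformly over all coprime $a,b\geq3$. For each fixed $a$, the convergence is exponentially fast in $n$.
\end{theorem}

\begin{proof}
Take $\delta=\gamma/2$. Lemma~\ref{lem:fixed} covers any finite set of widths. It remains to show that the failure probability tends to zero as $a\to\infty$, uniformly in $b>a$.

Fix $M$ and let $a$ be large. Put $w=\lfloor\sqrt a\rfloor$, and let $x_0$ be the odd element of $\{b-w-2,b-w-1\}$. Let $R$ be the set of crossings with $x\geq x_0-w$, so that $|R|=O(n/\sqrt a)$. For $p+q\leq a$, the set
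$$ H_{p,q}=\{[u,v]:1\leq u\leq p,\ 1\leq v\leq q,\ |u-v|\leq w\} $$
consists of crossings of $R$. Consider the chain
$$ Q=H_{M,M}\subset H_{M,M+1}\subset H_{M+1,M+1}\subset\dots\subset H_{\lfloor a/2\rfloor,\lceil a/2\rceil}=:H. $$
The two steps from $H_{t,t}$ to $H_{t+1,t+1}$ add segments of lengths $\min(t,w)$ and $\min(t,w)+1$. Each shares a side with a segment already present. By Propositions~\ref{prop:square} and~\ref{prop:segment},
$$ |D_\emptyset|\geq\kappa_MC^{-|H|}|D_H| $$
except with probability $\eta_M+O(2^{-M/2})+a2^{-w/2}$.

The set $H$ contains every crossing with $x=x_0-1$ or $x=x_0$. Add the other crossings of $R$ in order of their distance from these two lines. Lemma~\ref{lem:single} applies to each $(x,y)$, using the face $(x-1,y)$ if $x>x_0$ and the face $(x+1,y)$ if $x<x_0-1$. Hence $|D_H|\geq100^{-|R|}|D_R|$.

By Proposition~\ref{prop:growth}, outside a further event of probability $o(1)$,
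$$ \log\det K_{a,b}\;\geq\;\gamma n-C|R|-Ca+\log\kappa_M\;=\;(\gamma-o(1))\,n. $$
So the upper limit of the failure probability as $a\to\infty$ is at most $\eta_M+O(2^{-M/2})$. Now let $M\to\infty$.
\end{proof}

\section{Crossing number distribution}\label{sec:crossing}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that $P[\delta n\leq\cn(K_{a,b})\leq n]\to1$ as $n\to\infty$, uniformly over all coprime $a,b\geq3$. For each fixed $a$, the convergence is exponentially fast in $n$.
\end{theorem}

\begin{proof}
The diagram has $n$ crossings, and $\cn(K_{a,b})\geq\log_2\det K_{a,b}$ by Lemma~\ref{lem:alex}. Apply Theorem~\ref{thm:det}.
\end{proof}

In width three, the exact formula of~\cite{CEZK} also yields the fluctuations.

\begin{theorem}\label{thm:llt}
Let $\mu=\frac{\sqrt5-1}{4}$ and $\sigma^2=\frac{15+7\sqrt5}{40}$. As $n\to\infty$ with $n\not\equiv2\pmod3$, uniformly in the integer $c$,
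$$ P\left[\cn(K_{3,n+1})=c\right]=\frac{1}{\sqrt{2\pi\sigma^2n}}\left(e^{-(c-\mu n)^2/2\sigma^2n}+o(1)\right). $$
\end{theorem}

\begin{proof}
By~\cite[Theorem 5.1 and the proof of Lemma 3.16]{CEZK}, for $c\geq3$ the probability is the sum of
$$ p(c,k)=2^{1-n}\binom{c-2}{k}\left[\binom nm-\sum_{j=1}^m(2j^2-6j+1)\binom n{m-j}\right] $$
over those $0\leq k\leq c-2$ for which $m=(n-c-k)/3$ is a nonnegative integer. The remaining mass belongs to the unknot and is exponentially small.

Since $\binom n{m-j}\leq2^{-j}\binom nm$, the square bracket is $O\bigl(\binom nm\bigr)$. If $m/(n-m)\to\theta<\frac12$, then by dominated convergence its ratio to $\binom nm$ tends to $(1-2\theta)(1+\theta)^2/(1-\theta)^3>0$.

Let $\mathsf H$ be the binary entropy function in natural units. The exponential rate of $p(xn,yn)$ is governed by the concave function
$$ \phi(x,y)=x\,\mathsf H(y/x)+\mathsf H\bigl((1-x-y)/3\bigr)-\log2. $$
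By the proof of~\cite[Corollary 5.2]{CEZK}, its maximum is $0$, attained at $(x_*,y_*)=(\mu,\frac{\sqrt5-2}{2})$. There $\theta=\sqrt5-2$, and the negative of the Hessian is
$$ A=\begin{pmatrix}2+\zeta&\zeta-3-\sqrt5\\ \zeta-3-\sqrt5&7+3\sqrt5+\zeta\end{pmatrix},\qquad\zeta=\tfrac29(1+\sqrt5),\qquad\det A=(15+5\sqrt5)\,\zeta>0. $$

Write $v=(c,k)-n(x_*,y_*)$. By concavity, the terms with $|v|>n^{3/5}$ have total $O(e^{-n^{1/5}/C})$. For the other terms, Stirling's formula gives
$$ p(c,k)=(B+o(1))\,n^{-1}e^{-v^TAv/2n} $$
uniformly, with a constant $B>0$. For each $c$, the admissible $k$ form a progression of difference three. Their sum is thus a Riemann sum for a marginal of this Gaussian, whose variance is $n(A^{-1})_{11}=\sigma^2n$. The normalizing constant is determined because the total mass tends to one.
\end{proof}

\end{document}
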